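\documentclass[oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Highly colorable maps and their ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\itshape Abstract.} A connected cubic graph with \(2k\) vertices has at most \(3\cdot 2^k\) proper edge 3-colorings, and in the plane these count the 4-colorings of a map. This paper describes the graphs that come near the bound. We prove the color count conjecture of Bowlin and Brin, which names the four triangulations of the 2-sphere with the most 4-colorings. We also prove the conjecture of Bessy and Havet, which names the simple cubic graphs with the most colorings. We then show that the logarithm of the factor by which a simple graph misses the bound is comparable to a combinatorial quantity, the cost of covering the graph by ladders. From this we find all limit points of the normalized counts. The closure of the set of counts is countable, and its set of limit points is the same closed set scaled by one third.

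\tableofcontents

\section{Introduction}

The Four Color Theorem (4CT) says that the number of 4-colorings of a planar map is not zero. This paper is about how large the number can be and about what a map must look like if the number is large.

Section \ref{Back} gives the background, Section \ref{Results} describes the results, and Section \ref{Flow} tells where they are proven.

\subsection{Background}\label{Back}

\subsubsection{The dual views}

Let \(\Delta\) be a triangulation of the 2-sphere with \(N\) vertices. Triangulations never have loops or parallel edges. We write \(c(\Delta)\) for the number of proper vertex 4-colorings of \(\Delta\), counted up to permutations of the colors.

The dual of \(\Delta\) is a cubic graph \(G\) with \(n=2N-4\) vertices. If \(T(G)\) is the number of proper edge colorings of \(G\) from \(\{1,2,3\}\), then Tait's correspondence gives \(T(G)=6c(\Delta)\). The number \(T(G)\) makes sense with no planarity, and we define the {\itshape weight} of any connected cubic graph with \(n\) vertices to be
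\[
w(G)=\frac{T(G)}{3\cdot 2^{n/2}}.
\]
For the dual of a triangulation this is \(c(\Delta)/2^{N-3}\).

The normalization fits the setting of Bowlin and Brin \cite{BB}, who build cubic graphs from pairs of binary trees. Adding a caret to corresponding leaves of the two trees adds two vertices and doubles \(T\). Thus \(w\) is a well defined function on Thompson's groups \(F\) and \(V\). Functions of this kind occur as coefficients of the unitary representations of Jones \cite{Jones}.

\subsubsection{Previous work}

The {\itshape biwheel} \(W_N\) consists of a cycle of \(N-2\) vertices (the rim) and two more vertices (the hubs) joined to all of the rim. Its dual is a prism.

In Section 15.7 of \cite{BB}, computer calculations led to conjectured formulas for the four largest values of \(c\) on triangulations with \(N\) vertices, with the biwheel in first place. Bowlin and Brin asked whether their four candidates are the only triangulations with these values. They also observed a drop by a factor of about two after the first value, and hints of more gaps further down. Seymour \cite{Sey} proved that the biwheel is the unique maximum. We know of no earlier determination of the other three values.

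Bessy and Havet \cite{BH} proved that \(w(G)\le1\) for every connected cubic graph, and that \(w(G)\le 3/4\) if \(G\) is simple. They conjectured that the simple graphs with the most colorings are prisms and M\"obius ladders, whose weights tend to \(1/3\).

\subsection{On the current paper}\label{Results}

\subsubsection{The largest counts}

We show that a simple, connected cubic graph has weight at most \(1/4\) unless it is a prism or a M\"obius ladder (Theorem \ref{Gap}). This proves the conjecture of Bessy and Havet and contains Seymour's theorem.

We then prove the remaining three parts of the color count conjecture for all \(N\ge9\), along with the uniqueness of the extremal triangulations (Theorem \ref{Count}). No computer calculation is used.

\subsubsection{Structure}

We attach to each simple, connected, colorable cubic graph an integer \(\tau(G)\). It measures how cheaply \(G\) can be covered by disjoint ladders whose removal, in a sense given later, leaves a colorable graph. For planar graphs, the last condition only asks that no bridge be created. Theorem \ref{Twist} says that
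\[
2^{-2\tau(G)}\le w(G)\le 2^{-\kappa\tau(G)}
\]
for an absolute constant \(\kappa>0\). Thus ladders are the only reason that a graph can have a nearly maximal number of colorings.

\subsubsection{Limits}

Let \(\mathcal W\) be the set of positive weights, either of all connected cubic graphs or of the planar ones. Theorem \ref{Limits} says that
\[
\overline{\mathcal W}=\{0\}\cup\bigcup_{j\ge0}3^{-j}\mathcal W,
\]
and that the set of limit points of \(\overline{\mathcal W}\) is \(\frac13\overline{\mathcal W}\). So there are gaps in every interval. We also show that for each \(j\), the \(j\)-th largest value of \(c\) is eventually given by a formula of the kind that Bowlin and Brin found for the first four.

\subsubsection{Other}

The reductions that we apply to squares and pentagons are classical; see \cite{BL}. The Cauchy--Schwarz inequality was used to bound chromatic values in \cite{AK}. Theorems \ref{Twist} and \ref{Limits} are modeled on two facts about hyperbolic volume, namely Lackenby's comparison of volume with twist number \cite{Lack} and the J{\o}rgensen--Thurston description of the set of volumes \cite{Thurston}. We use neither.

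Nothing here shortens the proof of the 4CT \cite{AH,RSST}. We quote that theorem only to replace ``colorable'' by ``bridgeless'' in the planar definition of \(\tau\).

\subsection{In the paper}\label{Flow}

Section \ref{CubicSec} shows that weights multiply across small cuts, and Section \ref{LadderSec} computes with ladders.

Section \ref{GapSec} proves the gap at \(1/4\). Section \ref{CountSec} uses it to prove the color count conjecture.

Section \ref{DoubleSec} applies the gap to many pieces of one graph at once, and Section \ref{TwistSec} turns this into the structure theorem. Section \ref{LimitSec} finds the limit points, and Section \ref{EndSec} raises questions.

\section{Cubic graphs}\label{CubicSec}

\subsection{Standing assumptions}

Cubic graphs are finite and may have loops and parallel edges. We also let a component be a circle with no vertices, and such a component has three colorings. A {\itshape coloring} of a cubic graph is a proper edge coloring from \(\{1,2,3\}\). A {\itshape square} is a cycle of length four.

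If \(G\) has \(n\) vertices and is not necessarily connected, then we put \(u(G)=T(G)/2^{n/2}\). This is multiplicative over components, and \(u=3w\) for a connected graph.

Each color class is a perfect matching, so the three colors appear in any edge cut with the same parity. Thus a colorable graph has no bridge, the edges of a 2-edge cut have equal colors, and the edges of a 3-edge cut have different colors.

\subsection{Digons}

A {\itshape digon} is a pair of parallel edges. To {\itshape insert a digon} in an edge, we subdivide the edge twice and double the middle third. This doubles \(T\) and preserves \(w\).

The {\itshape theta graph} has two vertices joined by three edges, and it has weight 1. Any other connected cubic graph with a digon is obtained from a smaller one by inserting that digon.

\begin{lemma}\label{TwoDigons}
A graph obtained from the theta graph by one or more insertions has two vertex disjoint digons.
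\end{lemma}

\begin{proof}
This holds after the first insertion. A later insertion destroys at most one of the two digons and creates a digon disjoint from the other.
\end{proof}

\subsection{Small cuts}

Let \(G\) be connected and bridgeless, with an edge cut of size two or three. Both sides of the cut are connected. We close up each side by joining its two loose edges to each other, or by joining its three loose edges to a new vertex. Call the results \(G'\) and \(G''\).

\begin{lemma}\label{Cuts}
We have \(w(G)=w(G')w(G'')\).
\end{lemma}

\begin{proof}
For a cut of size two, \(T(G)=T(G')T(G'')/3\) and the numbers of vertices add. For a cut of size three, \(T(G)=T(G')T(G'')/6\) and \(G\) has two vertices fewer than \(G'\) and \(G''\) together.
\end{proof}

We call \(G\) {\itshape irreducible} if it is simple and 3-edge-connected, and every 3-edge cut has a single vertex on one side. The only irreducible graph with a triangle is \(K_4\).

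\section{Ladders}\label{LadderSec}

\subsection{The rung matrix}

A {\itshape ladder} with \(m\) rungs in a cubic graph is a subgraph with distinct vertices \(x_1,\dots,x_m,y_1,\dots,y_m\), with {\itshape rungs} \(x_iy_i\), and with {\itshape rail edges} \(x_ix_{i+1}\) and \(y_iy_{i+1}\).

If a ladder \(L\) has at least two rungs, then we {\itshape collapse} it as follows. We delete all edges of \(L\) except the first and last rungs, discard the isolated vertices, and suppress the vertices of degree two. The result is written \(G^L\). It is planar if \(G\) is. Disjoint ladders can be collapsed simultaneously.

We use matrices indexed by ordered pairs of colors. The entry of \(R\) at \(((\alpha,\beta),(\gamma,\delta))\) is the number of ways to color a rung when the two edges on its left have colors \(\alpha,\beta\) and the two on its right have colors \(\gamma,\delta\). Thus \(R\) takes \((\alpha,\alpha)\) to the sum of the other two constant pairs, and it takes \((\alpha,\beta)\) to \((\beta,\alpha)\) if \(\alpha\ne\beta\).

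The entry of \(E\) is 1 if \(\alpha=\beta\) and \(\gamma=\delta\), and is 0 otherwise. A ladder with \(m\) rungs contributes \(R^m\) to the count of colorings, and its collapse contributes \(E\).

We have \(R^2=E+I\) and \(RE=2E\). If \(r\in\{0,1\}\) has the parity of \(m\), it follows that
\begin{equation}\label{Power}
R^m=\frac{2^m-2^r}{3}\,E+R^r.
\end{equation}
In particular we have, entry by entry,
\begin{equation}\label{PowerIneq}
R^r\le R^m\le 2^mE+R^r,\qquad\text{and}\qquad R^m\ge 2^{m-2}E\quad\text{for }m\ge2.
\end{equation}

Let \(G_m\) be the result of replacing \(L\) by a ladder with \(m\ge0\) rungs, where zero rungs means two parallel strands. From \(R^{m+2}=R^m+2^mE\) we get
\begin{equation}\label{Step}
u(G_{m+2})=\tfrac14\bigl(u(G_m)+u(G^L)\bigr).
\end{equation}
So adding rungs two at a time moves \(u\) monotonically toward \(u(G^L)/3\).

\subsection{Closed ladders}

If we join the ends of a ladder with \(k\) rungs without a twist, then we get the {\itshape prism} \((k\ge3)\). With a twist we get the {\itshape M\"obius ladder} \((k\ge1)\). We call both {\itshape closed ladders}. The M\"obius ladders with one, two and three rungs are the theta graph, \(K_4\) and \(K_{3,3}\). A M\"obius ladder with three or more rungs is not planar.

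As in \cite{BB}, we write \(X+(a,b)\) for a quantity that is \(X+a\) when the parameter under discussion is even and \(X+b\) when it is odd.

\begin{lemma}\label{Closed}
The prism with \(k\) rungs has \(2^k+(8,-2)\) colorings, and the M\"obius ladder has \(2^k+(2,4)\). Every closed ladder other than the theta graph has weight at most \(1/2\). A prism with \(k\ne4\) has weight at most \(3/8\).
\end{lemma}

\begin{proof}
The counts are the traces of \(R^k\) and of \(R^k\) followed by the exchange of the two coordinates. The constant pairs contribute \(2^k+2(-1)^k\) to both. The other six pairs contribute 6 to the first if \(k\) is even and to the second if \(k\) is odd. The bounds follow.
\end{proof}

\subsection{Extending a ladder}

In the next two lemmas, \(G\) is simple and 3-edge-connected and is not a closed ladder.

\begin{lemma}\label{Extend}
If \(L\) is a ladder in \(G\) with at least two rungs, then \(G-V(L)\) and \(G^L\) are connected. If \(w(G^L)>0\), then rungs can be added at the ends of \(L\) to give a ladder whose collapse is simple and has the same weight as \(G^L\).
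\end{lemma}

\begin{proof}
Each of the four corners of \(L\) has one edge that is not in \(L\). If such an edge joins two corners, then the other two corners either are joined as well or give a 2-edge cut. Both are excluded, so four edges leave \(L\). Each component of \(G-V(L)\) receives at least three of them, so there is one component. The graph \(G^L\) is this component with two new edges added.

If \(w(G^L)>0\), then \(G^L\) has no loop. If the two new edges were parallel, then \(L\) and their two endpoints would either make up a closed ladder or be cut off by two edges. So if \(G^L\) is not simple, then a new edge is parallel to an edge of \(G\). That edge is a further rung, and it extends \(L\) to a ladder \(L'\). The graph \(G^L\) is \(G^{L'}\) with a digon inserted, so the weights agree. We repeat until the collapse is simple.
\end{proof}

\begin{lemma}\label{Square}
If \(G\) is colorable and has a square, then it has a ladder \(L\) for which \(G^L\) is simple and connected and \(w(G^L)\ge 2w(G)\).
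\end{lemma}

\begin{proof}
A square is a ladder with two rungs in two ways, \(L_1\) and \(L_2\). Replacing \(L_1\) by two parallel strands is the same as collapsing \(L_2\). By \eqref{Step}, we have \(4w(G)=w(G^{L_1})+w(G^{L_2})\). We apply Lemma \ref{Extend} to the larger term.
\end{proof}

\section{The first gap}\label{GapSec}

\begin{thm}\label{Gap}
A connected cubic graph of weight greater than \(1/4\) is obtained from a closed ladder by inserting zero or more digons. In particular, every weight is at most 1, and a weight greater than \(1/2\) occurs only for graphs obtained in this way from the theta graph.
\end{thm}

\begin{proof}
The second sentence follows from the first and Lemma \ref{Closed}. We induct on the number \(n\) of vertices. Let \(w(G)>1/4\), and assume that \(G\) is not a closed ladder. It has no bridge and no loop. If it has a digon, then we remove the digon and are done by induction. So we assume that \(G\) is simple and derive a contradiction.

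{\itshape Case I: \(G\) is not irreducible.} We split \(G\) into smaller graphs \(G'\) and \(G''\) along a 2-edge cut, or along a 3-edge cut with more than one vertex on each side. Every digon of \(G'\) contains the new edge or the new vertex. This prevents \(G'\) from having two disjoint digons. It also prevents \(G'\) from being the theta graph, which has a digon missing any given edge and is too small to come from such a 3-edge cut.

By Lemma \ref{TwoDigons} and induction, \(w(G')\le1/2\). The same holds for \(G''\), and Lemma \ref{Cuts} gives \(w(G)\le1/4\).

{\itshape Case II: \(G\) is irreducible and has a square.} Lemma \ref{Square} gives a smaller, simple, connected graph of weight greater than \(1/2\). This contradicts the inductive hypothesis.

{\itshape Case III: \(G\) is irreducible and has no square.} Now \(G\) has girth at least five. Take an edge \(xy\). Let \(a,b\) be the other neighbors of \(x\), and let \(a',b'\) be those of \(y\). Delete \(x\) and \(y\). Form \(G'\) by adding the edges \(aa'\) and \(bb'\), and form \(G''\) by adding \(ab'\) and \(ba'\). Both graphs are simple because of the girth. Both are connected, since each component of \(G-x-y\) receives at least three of four edges.

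In a coloring of \(G\), the two colors on \(xa,xb\) are also the two colors on \(ya',yb'\). So the coloring gives a coloring of \(G'\) or of \(G''\), from which it can be recovered. Therefore
\[
w(G)\le\tfrac12\bigl(w(G')+w(G'')\bigr),
\]
and by induction one of the two graphs is a closed ladder, with \(k=(n-2)/2\) rungs.

The girth gives \(n\ge10\), so \(k\ge4\). Each of the \(k\) squares between consecutive rungs contains one of the two new edges, and an edge lies in at most two of these squares. Thus \(k=4\) and \(n=10\). This makes \(G\) the Petersen graph, which has no coloring.
\end{proof}

With Lemma \ref{Closed}, this gives the conjecture of Bessy and Havet.

\begin{cor}
A simple, connected cubic graph with \(2k\ge6\) vertices has at most \(2^k+(8,4)\) colorings. Equality holds only for the prism when \(k\) is even and only for the M\"obius ladder when \(k\) is odd. If the graph is not a closed ladder, then it has at most \(\frac34\,2^k\) colorings.
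\end{cor}

The last bound is attained for every \(k\ge4\). Take two copies of \(K_4\), remove an edge from each, and join the loose ends through a ladder with \(k-4\) rungs.

\section{The color count conjecture}\label{CountSec}

\subsection{The maps}\label{Maps}

We say that a path is {\itshape flanked} by two vertices if both are joined to every vertex of the path. A flanked path of length \(m\) in a triangulation is dual to a ladder with \(m\) rungs. We need three families of triangulations. All parameters are at least 2.

\begin{itemize}
\item \(A(i,j,k)\) has \(i+j+k+2\) vertices. Join \(p\) to \(q\) by three internally disjoint paths of lengths \(i,j,k\). In each of the three faces, put a vertex joined to the whole boundary of that face.

\item \(B(i,j)\) has \(i+j+2\) vertices. Start with a 4-cycle \(pgqh\). Inside it, put a path of length \(i\) from \(p\) to \(q\) flanked by \(g,h\). Outside it, put a path of length \(j\) from \(g\) to \(h\) flanked by \(p,q\).

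\item \(C(i,j)\) has \(i+j+4\) vertices. Start with a cycle made of two paths of lengths \(i,j\) from \(p\) to \(q\). Flank the first by \(g,h\) and the second by \(g',h'\), with \(g,g'\) inside the cycle and \(h,h'\) outside. Add the edges \(gg'\) and \(hh'\).
\end{itemize}

Each family is symmetric in its parameters. We have \(W_N=B(2,N-4)\). The two-bar variation of \cite{BB} is
\[
\Xi_N=B(4,N-6)=A(2,2,N-6)=C(2,N-6).
\]

The other two candidates have separating triangles. We get \(Y_N\) by gluing \(K_4\) to \(W_{N-1}\) along a face, and we get \(\nabla_N\) by gluing the octahedron \(W_6\) to \(W_{N-3}\) along a face. The symmetries of the pieces make the choices in the gluing irrelevant.

\subsection{The counts}

Let \(J(m)=(2^m-(-1)^m)/3\) be the Jacobsthal numbers. Put
\[
a_m=J(m)+(-1)^m,\qquad d_m=J(m).
\]
Let \(e_m\) be 1 if \(m\) is even and 0 otherwise, and put \(o_m=1-e_m\).

Consider a flanked path of length \(m\) whose ends and flanking vertices are already properly colored. If the flanking vertices have the same color, then three colors are available. There are \(a_m\) extensions if the ends agree and \(d_m\) if they differ. If the flanking vertices have different colors, then these numbers are \(e_m\) and \(o_m\).

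We sum over the colors of \(p\), \(q\) and the flanking vertices, and divide by 24. This gives
\begin{align*}
c(A(i,j,k))&=\tfrac12a_ia_ja_k+d_id_jd_k+e_ie_je_k+\sum\bigl(a_ie_je_k+d_io_jo_k\bigr),\\
c(B(i,j))&=\tfrac12a_ia_j+d_ie_j+e_id_j+o_io_j,\\
c(C(i,j))&=a_ia_j+d_id_j+a_ie_j+e_ia_j+3e_ie_j+o_io_j,
\end{align*}
where the sum is over the three cyclic shifts of \((i,j,k)\). Note that \(C(i,j)\) and \(A(2,i,j)\) have the same number of vertices and the same count.

The count \(c\) is multiplicative under gluing along a face. With parity taken from \(N\), we obtain
\begin{equation}\label{Four}
\begin{aligned}
c(W_N)&=J(N-3)+(1,0),& c(\Xi_N)&=J(N-4)+(7,-2),\\
c(Y_N)&=J(N-4)+(0,1),& c(\nabla_N)&=J(N-4)+(-1,5).
\end{aligned}
\end{equation}

From now on, the weight of a triangulation means the weight of its dual.

\begin{lemma}\label{Families}
A member of one of the three families that is neither a biwheel nor some \(\Xi_N\) has weight at most \(5/32\). No such member has nine vertices, and those with ten vertices have \(c\le14\).
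\end{lemma}

\begin{proof}
The family \(C\) is covered by the family \(A\). So we consider \(A(i,j,k)\) with at most one parameter equal to 2, and \(B(i,j)\) with neither parameter equal to 2 or 4.

Collapsing the ladder with \(k\) rungs in the dual of \(A(i,j,k)\) gives the prism with \(i+j\) rungs. Collapsing the ladder with \(i\) rungs in the dual of \(B(i,j)\) gives the prism with \(j\) rungs. Under our restrictions these prisms never have four rungs, so their weights are at most \(3/8\). Since \(\frac14(\frac5{32}+\frac38)<\frac5{32}\), we see from \eqref{Step} that raising a parameter by two preserves the bound.

This leaves the following cases, and in each one \(c\le\frac5{32}2^{N-3}\).
\[
\begin{array}{c|c|c}
 & N & c\\ \hline
A(2,3,3)&10&14\\
A(2,3,4)&11&29\\
A(2,4,4)&12&76\\
A(3,3,3)&11&40\\
A(3,3,4)&12&62
\end{array}
\qquad\qquad
\begin{array}{c|c|c}
 & N & c\\ \hline
A(3,4,4)&13&113\\
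A(4,4,4)&14&252\\
B(3,3)&8&3\\
B(3,6)&11&25\\
B(6,6)&14&284
\end{array}
\]
The only members under discussion with nine or ten vertices are \(A(2,3,3)\), \(C(3,3)\) and \(B(3,5)\). Each has ten vertices, and their counts are 14, 14 and 11.
\end{proof}

\subsection{Squares and pentagons}

In the next two lemmas, \(G\) is the dual of a triangulation \(\Delta\) with at least nine vertices, and \(G\) is irreducible.

\begin{lemma}\label{WithSquare}
If \(G\) has a square and \(w(G)>1/8\), then \(\Delta\) lies in one of the three families.
\end{lemma}

\begin{proof}
We can assume that \(G\) is not a prism. By Lemma \ref{Square}, there is a ladder \(L\), with \(m\ge2\) rungs, for which \(G^L\) is simple and has weight greater than \(1/4\). Since \(G^L\) is planar, Theorem \ref{Gap} makes it \(K_4\) or a prism. A prism with three rungs has weight \(1/4\), so the prism would have \(k\ge4\) rungs.

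Every square of \(G\) bounds a face, since it has no chord and its complement is connected. Collapsing \(L\) merges its squares and the two faces along its rails into one face \(z\). Both new edges lie on \(z\). If they shared a vertex, then that vertex and \(L\) would be cut off by three edges, contrary to irreducibility. So they are disjoint, and \(G^L\) is not \(K_4\).

In the dual view, \(z\) is a vertex of \(W_{k+2}\), and the new edges lead to two neighbors \(p,q\) that are not consecutive around \(z\). We recover \(\Delta\) by splitting \(z\) along \(pzq\) into two vertices and placing a path of length \(m\) from \(p\) to \(q\) between them.

If \(z\) is a hub, we get \(A(i,j,m)\) with \(i+j=k\). If \(z\) is on the rim and \(p,q\) are the hubs, we get \(B(m,k)\). If \(z\), \(p\) and \(q\) are all on the rim, we get \(C(m,k-2)\).
\end{proof}

\begin{lemma}\label{NoSquare}
If \(G\) has no square, then \(N\ge12\) and \(w(G)\le5/32\).
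\end{lemma}

\begin{proof}
The girth is at least five, so Euler's formula gives at least twelve pentagonal faces. Thus \(N\ge12\) and \(n\ge20\). Take a pentagon, and let \(y_1,\dots,y_5\) be its outside neighbors in cyclic order. They are distinct.

Form \(G_i\) by deleting the pentagon, adding the edge \(y_iy_{i+1}\), and joining the other three neighbors to a new vertex. This graph has \(n-4\) vertices. It is simple because \(G\) has no square. It is connected because each component of the complement of the pentagon receives at least three of five edges.

Every square of \(G_i\) contains the new edge or the new vertex. In a closed ladder with at least eight rungs, an edge and a vertex lie in at most four squares between them. So \(G_i\) is not a closed ladder, and \(w(G_i)\le1/4\).

In a coloring of \(G\), the five edges leaving the pentagon have colors \(\alpha,\alpha,\alpha,\beta,\gamma\) in cyclic order, with \(\alpha,\beta,\gamma\) distinct. These determine the colors on the pentagon. So each coloring of \(G\) gives colorings of two of the \(G_i\) and can be recovered from either. Hence \(2T(G)\le\sum T(G_i)\), and \(w(G)\le\frac18\sum w(G_i)\le\frac5{32}\).
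\end{proof}

\subsection{The four largest values}

Let \(m_j(N)\) be the \(j\)-th largest value taken by \(c\) on triangulations with \(N\) vertices.

\begin{thm}\label{Count}
For \(N\ge9\), every triangulation with \(N\) vertices other than \(W_N\), \(\Xi_N\), \(Y_N\) and \(\nabla_N\) has fewer colorings than each of these four. Consequently
\begin{align*}
m_1(N)&=J(N-3)+(1,0),& m_2(N)&=J(N-4)+(7,5),\\
m_3(N)&=J(N-4)+(0,1),& m_4(N)&=J(N-4)+(-1,-2),
\end{align*}
and each value is attained by exactly one triangulation.
\end{thm}

\begin{proof}
Let \(\mu_N\) be the least of the four weights given by \eqref{Four}. Then \(\mu_9=9/64\) and \(\mu_{10}=5/32\). For \(N\ge11\) we have
\[
\mu_N\ge\frac16-\frac{7}{3\cdot2^{N-3}}>\frac5{32}.
\]
Let \(\Delta\) have weight at least \(\mu_N\). In particular its weight is greater than \(1/8\).

If the dual of \(\Delta\) is irreducible, then Lemma \ref{NoSquare} shows that it has a square. Lemmas \ref{WithSquare} and \ref{Families} then show that \(\Delta\) is \(W_N\) or \(\Xi_N\).

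Otherwise \(\Delta\) has a separating triangle and is glued from two triangulations, each with at least four vertices. Their weights are at most \(1/2\), and the product is greater than \(1/8\). So both weights exceed \(1/4\), and each piece is \(K_4\) or a biwheel with at least six vertices. If neither piece is \(K_4\) or \(W_6\), then \(N\ge11\) and the product is at most \((3/8)^2<5/32\). So one piece is \(K_4\) or \(W_6\), and \(\Delta\) is \(Y_N\) or \(\nabla_N\).

The formulas come from putting the four values in \eqref{Four} in order.
\end{proof}

This is the color count conjecture of \cite{BB} with three small adjustments to its printed form. The parameter is the number of vertices of a triangulation without parallel edges, as it is in \cite{Sey}. We use the second of the two expressions given there for \(m_3\), since the first has its parities exchanged. Lastly the range starts at nine, since for \(N=7\) and \(N=8\) the formula for \(m_2\) is not less than \(m_1\).

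\section{Doubles}\label{DoubleSec}

Theorem \ref{Gap} loses one constant factor for a graph that is not a ladder. We want to lose such a factor many times. In this section and the next, \(G\) is a simple, connected cubic graph, not necessarily planar.

\subsection{An inequality}

Let \(Q\) be a proper subset of \(V(G)\) that induces a connected subgraph. We form the {\itshape double} \(DQ\) from two copies of that subgraph. For each edge of \(G\) leaving \(Q\), we join the two copies of its endpoint in \(Q\). The result is a connected cubic graph with \(2|Q|\) vertices.

The following is a case of Finner's inequality \cite{Finner}.

\begin{lemma}\label{CS}
If \(V(G)\) is partitioned into connected sets \(Q_1,\dots,Q_p\) with \(p\ge2\), then
\[
u(G)\le\prod_{i=1}^p\bigl(3w(DQ_i)\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
For any set \(Q\) of vertices, let \(F_Q\) assign to each coloring of the edges leaving \(Q\) its number of extensions that are proper at the vertices of \(Q\). If \(Q\) and \(Q'\) are disjoint, then \(F_{Q\cup Q'}\) is obtained by summing \(F_QF_{Q'}\) over the colors of the edges between them. The Cauchy--Schwarz inequality gives \(\|F_{Q\cup Q'}\|\le\|F_Q\|\,\|F_{Q'}\|\) in the Euclidean norm. Hence \(T(G)\le\prod\|F_{Q_i}\|\). Finally,
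\[
\|F_{Q_i}\|^2=T(DQ_i)=3\cdot2^{|Q_i|}w(DQ_i).\qedhere
\]
\end{proof}

Thus a piece lowers the bound when the weight of its double is less than \(1/3\). Since \(1/4<1/3\), Theorem \ref{Gap} supplies many such pieces.

\subsection{The weight of a double}

The {\itshape core} of \(Q\) is what remains of the subgraph induced by \(Q\) after repeatedly deleting vertices of degree at most one. It contains every cycle of that subgraph.

\begin{lemma}\label{Double}
If the core of \(Q\) is not empty, not a cycle and not a ladder, then \(w(DQ)\le1/4\).
\end{lemma}

\begin{proof}
Deleting a vertex of degree one from \(Q\) removes a digon from \(DQ\). So we can assume that \(Q\) equals its core. Now each vertex of \(DQ\) meets at most one of the edges between the two copies, which we call crossing edges. In particular \(DQ\) is simple. If its weight exceeds \(1/4\), then it is a closed ladder.

Suppose that some rung is a crossing edge. Then the rail edges at its ends are not, so the next rung is a crossing edge. It follows that all rungs are, and \(Q\) induces a cycle.

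If no rung is a crossing edge, then \(Q\) is a connected union of some, but not all, of the rungs. So it induces a ladder.
\end{proof}

\section{The twist number}\label{TwistSec}

\subsection{Regular vertices}

We call a vertex {\itshape regular} if it lies on the middle rung of a ladder with five rungs. Let \(t(G)\) be the number of vertices that are not regular.

A regular vertex lies in exactly two squares, and its middle rung is their common edge. So the regular vertices are paired by well defined rungs. The next rung on either side has both ends regular, in which case it is their rung, or it has neither end regular.

It follows that either \(G\) is a closed ladder, or each component of the subgraph induced by the regular vertices is a ladder, possibly with one rung. We call these components the {\itshape regular ladders}. Each sends four edges to vertices that are not regular, so there are at most \(3t(G)/4\) of them.

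\begin{prop}\label{Irregular}
We have \(w(G)\le2^{-t(G)/10^5}\).
\end{prop}

\begin{proof}
Write \(t=t(G)\). Since \(w(G)\le1/2\), we can assume that \(t>10^5\). In particular \(G\) is not a closed ladder.

From each regular ladder with more than four rungs, delete an even number of interior rungs so as to leave three or four, and suppress the vertices of degree two. The result \(G^\circ\) is simple and connected, and it has \(n^\circ\ge t\) vertices. We regard its vertices as vertices of \(G\).

Let \(k\) be the largest number of disjoint cycles of length at most 50 in \(G^\circ\). Each shortened ladder still has a square, so at most \(k\) ladders were shortened. By \eqref{PowerIneq}, a graph with a ladder of three or four rungs has \(u\) at least \(1/4\) of that of its collapse. By \eqref{Step}, restoring the deleted rungs moves \(u\) toward \(1/3\) of that of the collapse. Therefore
\begin{equation}\label{Shorten}
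u(G)\le(4/3)^k\,u(G^\circ).
\end{equation}

{\itshape Case I: \(k\le n^\circ/50\).} By the Kahn--Lov\'asz theorem (see \cite{AF}), a simple cubic graph with \(n^\circ\) vertices has at most \(6^{n^\circ/6}\) perfect matchings. A coloring consists of a perfect matching and a choice of one of two colorings on each cycle of the complement. There are at most \(k+n^\circ/50\) such cycles. So
\[
u(G^\circ)\le(3/4)^{n^\circ/6}\,2^{k+n^\circ/50}.
\]
We have \(0.415<\log_2(4/3)<0.42\). With \eqref{Shorten}, this gives
\[
\log_2u(G)\le-0.049\,n^\circ+1.42\,k\le-n^\circ/50\le -t/50.
\]

{\itshape Case II: \(k>n^\circ/50\).} Take \(k\) disjoint cycles of length at most 50 in \(G^\circ\), and contract each to a marked vertex. The result has maximum degree at most 50. Choose a rooted spanning tree.

We repeatedly cut from the tree a minimal branch having at least six marked vertices. Such a branch has at most \(1+5\cdot50=251\) of them. What is left at the end has at most five, and we add it to the last branch cut off. This partitions \(V(G^\circ)\) into
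\[
p\ge(k-5)/251\ge2
\]
connected sets, each containing at least six of the cycles.

Each vertex of \(G\) that is not in \(G^\circ\) subdivides an edge of \(G^\circ\). We put all the vertices on one such edge in the set containing one of its endpoints. We now have a partition of \(V(G)\) into \(p\) connected sets. Each contains six disjoint cycles, and each of these cycles has at least three vertices of \(G^\circ\).

A ladder of \(G\) contains at most 16 vertices of \(G^\circ\). At most eight are on its first two and last two rungs. The rest lie in a single regular ladder, which keeps at most eight vertices in \(G^\circ\). So none of the \(p\) cores is empty, a cycle or a ladder. Lemmas \ref{CS} and \ref{Double} give
\[
w(G)\le\tfrac13(3/4)^{p/2}\le\tfrac13\,2^{-(k-5)/1255}\le2^{-k/1255}\le2^{-t/62750}.\qedhere
\]
\end{proof}

\subsection{Covers by ladders}

A small value of \(t\) does not force a large weight, since different ladders can compete. A long ladder contributes its full factor only when its two rails carry equal colors, and this might not be possible for all of the ladders at once. The next definition takes this into account.

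A {\itshape cover} of \(G\) is a set of vertex disjoint ladders, each with at least two rungs, whose simultaneous collapse is colorable. Its {\itshape cost} is the number of ladders plus the number of vertices in none of them. The {\itshape twist number} \(\tau(G)\) of a colorable graph is the least cost of a cover. The empty set is a cover, so \(\tau(G)\le n\).

If \(G\) is planar, then so is every collapse. By the 4CT, the condition on a cover is then just that its collapse have no bridge.

\begin{thm}\label{Twist}
Let \(\kappa=1/(3\cdot10^6)\). Every simple, connected, colorable cubic graph satisfies
\[
2^{-2\tau(G)}\le w(G)\le2^{-\kappa\tau(G)}.
\]
\end{thm}

\begin{proof}
Take a cover with \(s\) ladders that misses \(v\) vertices. Its collapse has at least three colorings. By the last part of \eqref{PowerIneq},
\[
T(G)\ge3\cdot2^{(n-v)/2-2s}.
\]
So \(w(G)\ge2^{-v/2-2s}\), which gives the first inequality.

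For the second, put \(K=-\log_2w(G)\) and \(t=t(G)\). Then \(K\ge1\), and \(t\le10^5K\) by Proposition \ref{Irregular}. A closed ladder has \(\tau=1\), so we assume that \(G\) is not one.

Let \(L_1,\dots,L_s\) be the regular ladders with at least two rungs, and let \(L_i\) have \(\ell_i\) rungs. We have \(s\le t\), and at most \(3t\) vertices lie in no \(L_i\). For \(S\subseteq\{1,\dots,s\}\), put \(\ell(S)=\sum_{i\in S}\ell_i\). Form \(G_S\) by collapsing the \(L_i\) with \(i\in S\) and shortening each of the others to zero rungs or one rung, keeping its parity. From \eqref{PowerIneq},
\[
T(G)\le\sum_S2^{\ell(S)}\,T(G_S).
\]
Each \(G_S\) has at most \(5t\) vertices and no circles, so \(T(G_S)\le3^{8t}\le2^{13t}\). There are at most \(2^t\) terms. Thus some \(S\) has \(T(G_S)>0\) and
\[
2^{\ell(S)+14t}\ge T(G)\ge2^{n/2-K}.
\]

Restoring the shortened ladders does not lower \(T\), by the first part of \eqref{PowerIneq}. So the \(L_i\) with \(i\in S\) form a cover. They miss \(n-2\ell(S)\le28t+2K\) vertices. Hence \(\tau(G)\le29t+2K\le3\cdot10^6K\).
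\end{proof}

We have made no effort to get a good value of \(\kappa\).

\section{Limits}\label{LimitSec}

\subsection{The set of weights}

Let \(\mathcal W\) be the set of positive weights of connected cubic graphs, or of connected planar cubic graphs. What follows applies to either choice. By Lemma \ref{Cuts}, the set \(\mathcal W\) is closed under multiplication.

In the planar case, \(\mathcal W\) is also the set of positive values of \(c(\Delta)/2^{N-3}\) over all triangulations, including the triangle. To see this, split a graph along its 2-edge cuts and glue the duals of the pieces along faces.

\begin{thm}\label{Limits}
The closure of \(\mathcal W\) is
\[
\overline{\mathcal W}=\{0\}\cup\bigcup_{j\ge0}3^{-j}\mathcal W,
\]
and the set of limit points of \(\overline{\mathcal W}\) is \(\frac13\overline{\mathcal W}\).
\end{thm}

\begin{proof}
The weights of the prisms converge to \(1/3\) and never equal it. Since \(\overline{\mathcal W}\) is closed under multiplication, \(x/3\) is a limit point for every nonzero \(x\in\overline{\mathcal W}\). The powers of \(1/2\) show that 0 is a limit point. It remains to show that every positive limit point \(x\) lies in \(3^{-j}\mathcal W\) for some \(j\ge1\).

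Let \(w(G_i)\) converge to \(x\), with the \(w(G_i)\) distinct. After removing digons we can assume that the \(G_i\) are simple. If infinitely many are closed ladders, then \(x=1/3\). So we assume that none is.

By Proposition \ref{Irregular}, the numbers \(t(G_i)\) are bounded. Apart from the lengths of the regular ladders, there are only finitely many possibilities for \(G_i\). We pass to a subsequence in which the \(G_i\) differ only in the lengths of \(s\) ladders, and all \(s\) lengths tend to infinity. Collapsing these ladders gives a graph \(G^*\) that does not depend on \(i\). Let it have \(b\) components, and let \(y\) be the product of their weights.

By \eqref{Power}, the matrices \(2^{-m}R^m\) converge to \(E/3\). So \(u(G_i)\) converges to \(3^{-s}u(G^*)\), and
\[
x=3^{-(s-b+1)}\,y.
\]
Since \(x>0\), we have \(y\in\mathcal W\).

Form a graph whose vertices are the components of \(G^*\), with an edge for each ladder that joins the components at its two ends. This graph is connected, so \(s-b+1\ge0\). If equality holds, then it is a tree, and the two rails of each ladder give a 2-edge cut of \(G_i\). Splitting along these cuts and removing digons shows that \(w(G_i)=y\) for all \(i\). This is not the case, so \(s-b+1\ge1\).
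\end{proof}

In particular \(\overline{\mathcal W}\) is countable and nowhere dense. If we take the set of limit points \(j\) times in succession, then the largest number that survives is \(3^{-j}\).

\subsection{The later values}

We return to the numbers \(m_j(N)\).

\begin{thm}
For each \(j\) and each parity, there are rational numbers \(\alpha\) and \(\beta\) with \(\alpha>1/9\) so that
\[
m_j(N)=\alpha\,2^{N-3}+\beta
\]
for all sufficiently large \(N\) of that parity. For large \(N\), the dual of a triangulation that attains \(m_j(N)\) is a prism, or has a ladder that collapses to \(K_4\) or to a prism of size bounded in terms of \(j\).
\end{thm}

\begin{proof}
The prisms with an even number of rungs have distinct weights greater than \(1/3\). Gluing the dual of one of them to a large biwheel gives weights that converge to a limit greater than \(1/9\), and these limits are distinct. So there is an \(\varepsilon>0\) with \(m_j(N)\ge(1/9+\varepsilon)2^{N-3}\) for all large \(N\).

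Let \(G\) be dual to a triangulation with \(N\) vertices and weight at least \(1/9+\varepsilon\), and assume that \(G\) is not a prism. Proposition \ref{Irregular} bounds \(t(G)\). So \(G\) has a ladder \(L\) whose number \(m\) of rungs tends to infinity with \(N\). Shortening \(L\) to zero rungs or one rung leaves a connected graph by Lemma \ref{Extend}, and its weight is at most 1. Thus \eqref{Power} gives
\[
w(G)\le\tfrac13w(G^L)+2^{1-m}.
\]

For large \(N\) we get \(w(G^L)>1/3+2\varepsilon\). By Lemma \ref{Extend} we can assume that \(G^L\) is simple. By Theorem \ref{Gap} and Lemma \ref{Closed}, it is \(K_4\) or a prism whose number of rungs is even and is bounded in terms of \(\varepsilon\).

So \(G\) lies in one of finitely many families, in each of which a single ladder varies in length. Adding a rung across a square face takes the dual of a triangulation to the dual of a triangulation, so each family has a member for every large \(N\). By \eqref{Power}, the count in each family has the form \(\alpha2^{N-3}+\beta\) for each parity of \(N\). The same is true of the prisms. Finitely many functions of this form are eventually in a fixed order, and the theorem follows.
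\end{proof}

\section{The end}\label{EndSec}

Theorem \ref{Twist} is informative only when \(\tau\) is a small fraction of \(n\). At the other end of the range, its lower bound says no more than that a coloring exists. Fowler \cite{Fowler} showed that a 4-connected triangulation with more than four vertices has at least two colorings, and Dvo\v{r}\'ak and Lidick\'y \cite{DL} have conjectured a counting inequality that strengthens the 4CT. Our methods do not reach the following.

\begin{question}
Does the number of colorings of a 4-connected triangulation grow exponentially with its number of vertices?
\end{question}

The identities for ladders have versions for the chromatic polynomial at any value of the variable. However, several of our inequalities use the fact that a number of colorings cannot be negative.

\begin{question}
Does the biwheel maximize the chromatic polynomial among triangulations with \(N\ge5\) vertices at every real value \(x\ge4\)?
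\end{question}

\begin{question}
What is the best constant in Proposition \ref{Irregular}, and which graphs approach it?
\end{question}

\end{document}
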